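\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\frg}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\hs}{h_{\mathrm{sub}}}

\title{Almost all curves of type $E$ have no integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
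The simple singularities $E_6$, $E_7$, $E_8$ deform to three families of affine non-hyperelliptic curves. Thorne and Romano--Thorne showed that the integral Hasse principle fails for a positive proportion of each family. We prove that $100\%$ of the curves in each family have no integral point, with a power-saving bound for the exceptions. For $E_7$ we find an asymptotic formula for the number of exceptions.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
This paper concerns the integer solutions of the equations
\begin{align}
y^3&=x^4+y(c_2x^2+c_5x+c_8)+c_6x^2+c_9x+c_{12},\\
y^3&=x^3y+c_{10}x^2+x(c_2y^2+c_8y+c_{14})+c_6y^2+c_{12}y+c_{18},\label{E7}\\
y^3&=x^5+y(c_2x^3+c_8x^2+c_{14}x+c_{20})+c_{12}x^3+c_{18}x^2+c_{24}x+c_{30}.
\end{align}
We call these Cases $\mathbf{E_6}$, $\mathbf{E_7}$, $\mathbf{E_8}$. Let $B$ be the affine space of coefficient vectors $b=(c_i)$, let $X_b$ be the affine curve with coefficients $b$, and let $\cF_0$ be the set of $b\in B(\Z)$ for which $X_b$ is smooth over $\Q$. We order $\cF_0$ by $|b|=\max_i|c_i|^{1/i}$; the height used in \cite{Tho15,RT} is a fixed power of $|b|$. There are $\asymp H^d$ elements of $\cF_0$ with $|b|<H$, where $d=42,70,128$ respectively.

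The following theorem is due to Thorne \cite[Theorem 4.8]{Tho15} in Case $\mathbf{E_6}$, and to Romano and Thorne \cite[Theorem 1.4]{RT} in the other cases.

\begin{theorem}\label{old}
For each $\epsilon>0$ there is a non-empty family $\cF\subset\cF_0$, defined by finitely many congruence conditions, whose members all have $\Z_p$-points for every $p$, and in which the curves with $X_b(\Z)=\emptyset$ have lower density greater than $1-\epsilon$.
\end{theorem}

The proof bounds the average size of the 2-Selmer set. It imposes conditions at more and more primes as $\epsilon\to0$, so it yields only a small positive proportion of $\cF_0$. Laga has since bounded the average size of the 2-Selmer group of the Jacobian in every ADE family \cite{Lag24}. In Case $\mathbf{E_6}$ he also showed that a positive proportion of the curves have no affine rational point \cite{Lag22}. For Thue equations there are positive-proportion theorems of Akhtari--Bhargava \cite{AB} and Faye \cite{Faye}; the latter paper identifies the large solutions as the obstacle to reaching density one.

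\paragraph{The results of this paper.}
Put
\[\cN(H)=\#\{b\in\cF_0 : |b|<H,\ X_b(\Z)\ne\emptyset\}.\]

\begin{theorem}\label{main}
In each of the three cases there is $\delta>0$ such that $\cN(H)=O(H^{d-\delta})$.
\end{theorem}

Thus one may take $\epsilon=0$ in Theorem \ref{old}, in the sense that the density is exactly $1$, and no special choice of family is needed.

\begin{corollary}\label{cor}
Let $\cF\subset\cF_0$ have positive lower density. Then
\[\lim_{H\to\infty}\frac{\#\{b\in\cF:|b|<H,\ X_b(\Z)=\emptyset\}}{\#\{b\in\cF:|b|<H\}}=1.\]
In particular, $100\%$ of the curves that have integral points everywhere locally fail the integral Hasse principle.
\end{corollary}

In one case we determine the size of the exceptional set. Let $\Omega\subset\R^8$ be the set of $(x,y,c_2,\dots,c_{14})$ for which the vector $b$ obtained by solving \eqref{E7} for $c_{18}$ satisfies $|b|<1$.

\begin{theorem}\label{mainE7}
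In Case $\mathbf{E_7}$ we have $0<\vol(\Omega)<\infty$ and $\cN(H)\sim\vol(\Omega)H^{62}$.
\end{theorem}

The analogous orders of magnitude in Cases $\mathbf{E_6}$ and $\mathbf{E_8}$ would be $H^{37}$ and $H^{114}$. We do not prove these. Our results also concern only $\Z$-points, whereas the argument of \cite{RT} excludes $\Z_{(2)}$-points on the curves to which it applies.

\paragraph{Methodology.}
Small points can be counted directly. In Case $\mathbf{E_7}$ there are two rational points at infinity, and Runge's method \cite{Run} disposes of the remaining points (\S\ref{small}).

In the other cases there is only one point at infinity. We use the orbit parametrization of \cite{Tho13} and the cusp estimates of \cite{Tho15,RT} to lift an integral point to a 2-covering indexed by a small vector $v$ in a representation $V$ (\S\ref{orbits}). A large point then gives a very good rational approximation to an algebraic function of $v$. We cannot rule this out for a single $v$. The main step (\S\ref{counting}) is to show that, in a small cube in $V$, few vectors have such approximations \emph{of comparable logarithmic size}. The height bound of \S\ref{height} leaves only $O(\log H)$ sizes to consider.

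Several ideas are borrowed. The height bound adapts the Thue--Siegel method of Bombieri \cite{Bom} and Bombieri--Cohen \cite{BC} from $\mathbb G_m$ to our curves. The treatment of points of polynomial size is a form of the determinant method of Bombieri--Pila \cite{BP}. For larger points we use a construction modelled on Chudnovsky's graded Pad\'e approximations \cite{Chu}, with a dimension count familiar from the work of Osgood and Steinmetz on moving targets \cite{Osg,Ste}.

\paragraph{Notation.}
Give $c_i$ weight $i$. The equations are homogeneous of weight $h$ if $x,y$ have weights $w_x,w_y$, where
\[(w_x,w_y,h)=(3,4,12),\quad(4,6,18),\quad(6,10,30)\]
respectively. We write $s\cdot b=(s^ic_i)$. The \emph{size} of $P=(x,y)$ is $S(P)=|x|^{1/w_x}$. The parameter $H$ is always large, and $\delta$ denotes a positive constant that may change from one statement to the next. The \emph{house} of an algebraic number is the largest absolute value of a conjugate.

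We use two standard facts about a tuple $t$ of $d'$ variables.
\begin{itemize}
\item (Schwartz--Zippel.) The multiplicities of a non-zero polynomial of degree $E$ at the points of a grid with $T$ points on each side sum to at most $ET^{d'-1}$.
\item (Eisenstein.) If $f$ is algebraic over $\Q(t)$, there is a non-zero $D\in\Z[t]$ such that every $D^{|\nu|+1}\partial^\nu f/\nu!$ is integral over $\Z[t]$. Likewise, if $\sum_{j\ge-c}f_jz^j$ is algebraic over $\Q(t,z)$, one can make every $D^{j+c+1}f_j$ integral over $\Z[t]$.
\end{itemize}

\section{Small points}\label{small}

\subsection{A direct count}

Let $|b|<H$, and let $C_0$ be a large constant. An integral point of size at most $C_0H$ has $y\ll H^{w_y}$. The equation determines $c_h$, so there are $O(H^{d_0})$ such pairs $(b,P)$, where
\[d_0=d+w_x+w_y-h=37,\ 62,\ 114.\]
If $S=S(P)\ge C_0H$, then $y=S^{w_y}(y_0+O(H/S))$. Here $y_0=\pm1$, except that $y_0=0$ is also possible in Case $\mathbf{E_7}$. Call such a point \emph{principal} if $y_0\ne0$.

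Among the monomials multiplying the $c_i$, let $\omega_0<\dots<\omega_k$ be the weights less than $2w_y$, and put $\omega_{k+1}=2w_y$. Let $e$ be the sum of the indices of the coefficients of the other monomials. Explicitly:
\[\begin{array}{c|c|c}
&(\omega_0,\dots,\omega_{k+1})&e\\\hline
\mathbf{E_6}&(0,3,4,6,7,8)&2\\
\mathbf{E_7}&(0,4,6,8,10,12)&8\\
\mathbf{E_8}&(0,6,10,12,16,18,20)&10
\end{array}\]

\begin{lemma}\label{direct}
The number of pairs $(b,P)$ with $b\in B(\Z)$, $|b|<H$, and $P$ a principal integral point of size in $[S,2S)$ is
\begin{equation}\label{directbound}
\ll S^{w_x}H^e\prod_{j=0}^k\bigl(1+H^{h-\omega_j}S^{\omega_j-\omega_{j+1}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $x$ and the coefficients of the monomials of weight at least $2w_y$, in $O(S^{w_x}H^e)$ ways. The terms so far specified form a cubic in $y$ whose value must be $O(H^{h-\omega_k}S^{\omega_k})$. Its derivative is $\asymp S^{2w_y}$ on each of the at most two intervals where $y$ can lie. So the factor $j=k$ bounds the number of choices of $y$.

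Now choose $c_{h-\omega_{j+1}}$ for $j=k-1,\dots,0$ in turn. It multiplies a monomial of absolute value $\asymp S^{\omega_{j+1}}$, and the terms of lower weight are $O(H^{h-\omega_j}S^{\omega_j})$. This gives the other factors.
\end{proof}

The logarithm of \eqref{directbound} is convex in $\log S$. The expression is $O(H^{d_0})$ at $S=H$. At $S=H^{13}$ it is $O(H^{41})$, $O(H^{60})$, $O(H^{88})$ respectively. Dyadic summation gives the following.

\begin{corollary}\label{smallcor}
In Cases $\mathbf{E_6}$ and $\mathbf{E_8}$, only $O(H^{d-1}\log H)$ curves with $|b|<H$ have an integral point of size at most $H^{13}$.
\end{corollary}

\subsection{Case $\mathbf{E_7}$}

\begin{proof}[Proof of Theorem \ref{mainE7}]
We first show that, for $M\ge C_0$, the number of $b$ with $|b|<H$ and an integral point of size greater than $MH$ is
\begin{equation}\label{tail}
O(M^{-1/6}H^{62}+H^{60}).
\end{equation}
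We may assume $c_{10}\ne0$. Write \eqref{E7} as $yw=q$, where
\[w=y^2-x^3-(c_2x+c_6)y-c_8x-c_{12},\qquad q=c_{10}x^2+c_{14}x+c_{18}.\]

Suppose the point is not principal. Then $|w|\asymp|x|^3$, so $y\ll H^{10}/|x|$. Either $y\ne0$ and $x\ll H^{10}$, or $q=0$ and $x\ll H^{14}$. In a range $|x|\asymp U$ there are $O(U+H^{10})$ choices of $(x,y)$ and $O(H^{28})$ choices of $c_2,c_6,c_8,c_{12}$. There are then $O(H^{14}/U)$ choices of $c_{10}$ and $O(H^{18}/U)$ of $c_{14}$. The product is $O(H^{66}/U)$, and its dyadic sum over $U\gg(MH)^4$ is within \eqref{tail}.

For $H\le S\ll H^{13}$, convexity bounds \eqref{directbound} by $O(H^{62}(H/S)^{1/6})$. So it remains to treat principal points with $S\ge CH^{13}$, for a large constant $C$. These have $x>0$. Let $\zeta=\pm x^{-1/2}$ have the sign of $y$, and put $p=q/x^2=c_{10}+c_{14}\zeta^2+c_{18}\zeta^4$. Then $w\zeta=c_{10}+O(H^{12}|\zeta|)$. Multiplying the definition of $w$ by $w^2/x^3$ gives
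\[p^2x-w^2-(c_2+c_6\zeta^2)pw=w^2\bigl(c_8\zeta^4+(c_{12}+w)\zeta^6\bigr).\]
Hence the integer $\rho=c_{10}^2x+2c_{10}c_{14}-w^2-c_2c_{10}w$ satisfies
\begin{align*}
\rho&=c_{10}(c_2c_{14}+c_6c_{10})\zeta+O(H^{28}\zeta^2),\\
\rho&=(c_8c_{10}^2-c_{14}^2-2c_{10}c_{18})\zeta^2+O(H^{30}|\zeta|^3)\quad\text{if }c_2=c_6=0.
\end{align*}
As $|\zeta|\le C^{-2}H^{-26}$, the first formula gives $\rho=0$, and then $c_{10}(c_2c_{14}+c_6c_{10})\ll H^2$. There are three possibilities.
\begin{itemize}
\item If $c_2\ne0$, the other coefficients leave $O(H^2)$ choices for $c_{14}$.
\item If $c_2=0$ and $c_6\ne0$, then $c_{10}\ll H$.
\item If $c_2=c_6=0$, the second formula leaves $O(H^4)$ choices for $c_{18}$.
\end{itemize}
These account for $O(H^{59})$ vectors $b$, which proves \eqref{tail}.

Now fix $M$. The set $\Omega_M=\Omega\cap\{|x|\le M^4\}$ is bounded and semialgebraic, with non-empty interior. So there are $(\vol(\Omega_M)+o(1))H^{62}$ pairs $(b,P)$ with $b\in\cF_0$, $|b|<H$ and $S(P)\le MH$. Two distinct points of this size can be chosen in $O_M(H^{20})$ ways. They determine $c_{18}$ and one of $c_{12},c_{14}$ in terms of the other coefficients, so there are $O_M(H^{60})$ triples $(b,P,P')$ with $P\ne P'$. Therefore
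\[\cN(H)=\bigl(\vol(\Omega_M)+O(M^{-1/6})+o(1)\bigr)H^{62}.\]
This shows that $\vol(\Omega_M)$ is bounded, and we conclude by letting $M\to\infty$.
\end{proof}

\section{Orbits and coverings}\label{orbits}

For the rest of the paper we are in Case $\mathbf{E_6}$ or $\mathbf{E_8}$. When $X_b$ is smooth, its completion $Y_b=X_b\cup\{\infty\}$ has genus $g=3$ or $4$. Let $J_b$ be its Jacobian, and put $N=4^g$.

\subsection{The representation}

We recall what we need from \cite{Tho13}; see also \cite[\S2]{Tho15} and \cite[\S2]{RT}. The split adjoint group of type $E_6$ or $E_8$ over $\Q$ has an involution $\theta$ whose fixed group $G$ is connected and semisimple. Its Lie algebra is the sum of the eigenspaces $\frg=\operatorname{Lie}G$ and $V$. We have $\dim V=d$, and $n:=\dim\frg$ is $36$ or $120$. The following statements hold.

\begin{enumerate}
\item[(a)] The invariants of $V$ are freely generated by polynomials $c_i$ of degree $i$, giving $\pi:V\to B$. There is a homogeneous discriminant $\Delta\in\Q[B]$, and $X_b$ is smooth exactly when $\Delta(b)\ne0$.
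\item[(b)] The slice transverse to the orbit of a regular nilpotent $\kappa_0$ is a section $b\mapsto\kappa_b$ of $\pi$. The family $X\to B$ is the slice at a subregular nilpotent; we regard $X$ as a subvariety of $V$. The cocharacters $\lambda_\kappa,\lambda$ of $G$ attached to the two $\mathfrak{sl}_2$-triples satisfy, for $s>0$,
\[s\lambda_\kappa(s^{-1/2})\kappa_b=\kappa_{s\cdot b},\qquad
s\lambda(s^{-1/2})(x,y,b)=(s^{w_x}x,s^{w_y}y,s\cdot b).\]
The weights of $\lambda_\kappa$ on $\frg$ are even and at most $2(h-1)$ in absolute value.
\item[(c)] Let $k$ be a field of characteristic $0$. Then $G(k)$ is transitive on the regular nilpotents of $V(k)$. If $b\in B(k)$ and $\Delta(b)\ne0$, then $\pi^{-1}(b)$ is one geometric orbit and $Z_G(\kappa_b)\cong J_b[2]$. The class in $H^1(k,J_b[2])$ of the orbit of $P\in X_b(k)$ is the Kummer image of $(P)-(\infty)$ \cite[Theorem 4.15]{Tho13}.
\end{enumerate}

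Let $\hs=d\lambda(1)\in\frg$, and let $G(\Z)$ be the arithmetic group used in \cite{Tho15,RT}. Fix a $G(\Z)$-stable lattice $\Z^n\subset\frg$ containing $\hs$. Fix also a rational multiple $V(\Z)\cong\Z^d$ of the lattice in $V$ used in those papers, large enough to contain every integral point of $X$. We write $|v|$ for the supremum norm on $V$.

\begin{lemma}\label{reduction}
Let $\eta>0$. There is $\delta>0$ such that, for all but $O(H^{d-\delta})$ of the $b\in\cF_0$ with $|b|<H$, each $P\in X_b(\Z)$ is either $G(\Q)$-conjugate to $\kappa_b$, or $G(\Z)$-conjugate to a vector $v$ with $|v|<H^{1+\eta}$.
\end{lemma}

\begin{proof}
A vector with $\Delta\ne0$ that is not $G(\Q)$-conjugate to any $\kappa_b$ is called irreducible. It suffices to count the irreducible $G(\Z)$-orbits in $V(\Z)$ with $|\pi(v)|<H$ and no member of norm less than $H^{1+\eta}$. We follow the notation of \cite[\S4]{RT}; the corresponding statements in Case $\mathbf{E_6}$ are in \cite[\S3]{Tho15}.

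By \cite[Lemmas 4.2 and 4.3]{RT}, the count is bounded by a constant times an integral of the number of vectors from these orbits in a set $\mu\,\bar n\,t\,\mathcal B$. Here $\mathcal B$ is one of finitely many bounded sets, $\bar n$ lies in a compact set, and $\mu\ll H$ is a scalar. The element $t$ lies in the part $T_c$ of the split torus where all simple roots of $G$ are at most $c$. The measure is $\prod_{\alpha\in\Phi_G^+}\alpha(t)\,d\bar n\,dt\,d^\times\mu$.

The irreducible vectors whose highest weight coordinate vanishes contribute $O(H^{d-\delta})$, by \cite[Proposition 4.5]{RT}. The number of lattice points in the set for which this coordinate is non-zero is $O(\mu^d)$, by the lattice point count in the proof of \cite[Proposition 4.6]{RT}. Our orbits meet the set only if $t$ has operator norm $\gg H^\eta$ on $V$. Since $\prod_{\alpha\in\Phi_G^+}\alpha$ is a product of positive powers of the simple roots, that part of $T_c$ has measure $O(H^{-\delta})$. Integrating over $\mu$ proves the lemma.
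\end{proof}

Let $\mathsf a_b$ be the operator $(\ad\kappa_b)^2$ on $\frg$, and let $\chi_b$ be its characteristic polynomial. If $\Delta(b)\ne0$, the centralizer $\mathbf T$ of $\kappa_b$ in the adjoint group is a maximal torus on which $\theta$ acts by inversion. Geometrically, $\frg$ is then the sum of the lines spanned by $e_\alpha+\theta e_\alpha$, one for each pair of roots $\pm\alpha$ of $\mathbf T$. The operator $\mathsf a_b$ acts on this line by $\alpha(\kappa_b)^2$. The Weyl group is transitive on the roots, so the generic $\chi_b$ is irreducible over $\Q(B)$. Moreover $\det\chi_b'(\mathsf a_b)=\pm\disc\chi_b$ is homogeneous of weight $2n(n-1)$.

\begin{lemma}\label{integrality}
There is an integer $N_1\ge1$ with the following property. If $b\in\cF_0$, $\disc\chi_b\ne0$, $P\in X_b(\Z)$, and $\gamma\in G(\Q)$ satisfies $\gamma P=\kappa_b$, then $N_1\chi_b'(\mathsf a_b)\Ad(\gamma)\hs\in\Z^n$.
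\end{lemma}

\begin{proof}
Fix a basis of $\frg$ over $\overline\Q$ that is orthonormal for the ambient Killing form. Then $(\ad P)^2$ and $\mathsf a_b$ are symmetric matrices with bounded denominators, conjugate under the orthogonal matrix $\Ad\gamma$.

Let $f_\mu$ be an orthonormal eigenbasis of $(\ad P)^2$, indexed by the roots $\mu$ of $\chi_b$, and let $f'_\mu=\Ad(\gamma)f_\mu$. The adjugate of $\mu-(\ad P)^2$ is $\chi_b'(\mu)f_\mu f_\mu^{\mathsf T}$. Its diagonal shows that $\chi_b'(\mu)^{1/2}f_\mu$ has bounded denominators, and the same holds for $f'_\mu$. So the matrix
\[\chi_b'(\mathsf a_b)\Ad\gamma=\sum_\mu\chi_b'(\mu)f'_\mu f_\mu^{\mathsf T}\]
has bounded denominators. It represents an operator defined over $\Q$.
\end{proof}

\subsection{The coverings}

For $v\in V$ with $b=\pi(v)$ and $\Delta(b)\ne0$, define
\[C_v=\{(P,\gamma)\in X_b\times G:\gamma P=v\}.\]
We use two parameter spaces $A$ for these curves. Either $A=V$ and $v=t$, or $A=B$ and $v=\kappa_t$, where $t\in A$.

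\begin{lemma}\label{cover}
\begin{enumerate}
\item The curve $C_v$ is geometrically irreducible, and its smooth completion is \'etale of degree $N$ over $Y_b$. If $v$ is the generic point of $V$, the divisor at infinity is a single closed point, whose residue field is regular over $\Q$.
\item Over the generic point of either $A$, the $n$ coordinates of $\Ad(\gamma)\hs$ are linearly independent functions on $C_v$.
\item Over the generic point of either $A$, the curve $X_b$ has no $\Q(A)$-point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply (c) to the generic point of $X_b$. This identifies $C_{\kappa_b}$ with the pullback of $[2]:J_b\to J_b$ along $P\mapsto(P)-(\infty)$. That pullback is geometrically irreducible and extends over $Y_b$, with fibre $J_b[2]$ at $\infty$. The curve $C_v$ is its twist by the torsor $\{\gamma:\gamma\kappa_b=v\}$, and this torsor is therefore the fibre at infinity. As $v$ varies, these torsors have total space $G\times\{b:\Delta(b)\ne0\}$, which is geometrically irreducible.

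(2) We may take $A=B$, since $v$ is geometrically conjugate to $\kappa_b$. The values of $\Ad(\gamma)\hs$ span a non-zero subspace of $\frg$ that is defined over $\Q(B)$ and stable under $Z_G(\kappa_b)=\mathbf T[2]$. Two roots are congruent modulo twice the root lattice only if they agree up to sign. So $\mathbf T[2]$ acts by distinct characters on the lines described above, and the subspace is a sum of such lines. It is therefore stable under $\mathsf a_b$. As $\chi_b$ is irreducible, it is all of $\frg$.

(3) The total space $X$ is an affine space, so its generic fibre over $B$ has factorial coordinate ring. A $\Q(B)$-point would thus be linearly equivalent to $\infty$, which is impossible in positive genus. A $\Q(V)$-point is a rational map from the generic fibre of $\pi$ to $X_b$. That fibre is geometrically unirational, so the map is constant and gives a $\Q(B)$-point.
\end{proof}

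\subsection{Expansions at infinity}

Let $z$ be the local parameter at $\infty$ with $x=z^{-3}$ and with $y=z^{-4}+\cdots$ or $y=z^{-5}+\cdots$, according to the case. Then $y\in\Q[B]((z))$. For $|b|\ll H$, the part of $C_v(\C)$ where $S(P)/H$ exceeds a large constant consists of $N$ punctured discs with coordinate $z$. At a real point of this region, $z$ is real.

Let $f$ be a fixed regular function on the generic covering, integral over $\Z[t,x]$. Specialize at $|t|\ll H$, away from a fixed hypersurface. Cauchy's inequality on a circle $|z|\asymp H^{-2}$ shows that each expansion $f=\sum f_jz^j$ satisfies
\begin{equation}\label{cauchy}
|f_j|\le H^{O(|j|+1)}.
\end{equation}
For points of polynomial size we need to know the exponents of $H$ precisely.

\begin{lemma}\label{flag}
Fix a sign $\pm$. There are integers $m_1,\dots,m_n$ and a matrix $L\in M_n(\R[B])$, with $\det L$ non-zero and homogeneous of weight $\sum m_i$, such that the following holds. Let $|b|\ll H$, and let $P\in X_b(\R)$ have $x=\pm s^{-w_x}$, where $s>0$ and $Hs$ is sufficiently small. Then there is $\gamma_1\in G(\R)$ with $\gamma_1P=\kappa_b$ and
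\[\bigl(L(b)\Ad(\gamma_1)\hs\bigr)_i\ll H^{m_i}(Hs)^{i-h}\qquad(1\le i\le n).\]
\end{lemma}

\begin{proof}
For $b$ near $0$, let $P_1(b)$ be the real point of $X_b$ with $x=\pm1$. The map $X\to B$ is smooth at $P_1(0)$, so $d\pi$ is surjective there. By Kostant's differential criterion, $P_1(0)$ is a regular nilpotent. It is therefore $G(\R)$-conjugate to $\kappa_0$. The map $(\gamma,b)\mapsto\gamma\kappa_b$ is \'etale at $(1,0)$, so there is a real analytic germ $\gamma_\pm(b)$ with $\gamma_\pm(b)P_1(b)=\kappa_b$. By (b), we can take
\[\gamma_1=\lambda_\kappa(s^{1/2})\,\gamma_\pm(s\cdot b)\,\lambda(s^{-1/2}).\]

The last factor fixes $\hs$. In a weight basis for $\lambda_\kappa$, the coordinates of $\Ad(\gamma_1)\hs$ therefore have the form $s^{k_i}\psi_i(s\cdot b)$. Here $\psi_i$ is analytic, $|k_i|\le h-1$, and $\sum k_i=0$. Give $s$ weight $-1$. The coordinates are then homogeneous elements of $\R[B]((s))$, of order at least $1-h$, whose weights sum to zero.

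Choose a coordinate $f$ of least order, with leading coefficient $a\in\R[B]$. Replace each other coordinate $f'$ by $af'-a'f$, where $a'$ is its coefficient in that order. Set $f$ aside and repeat, stopping if the remaining series all vanish. Each replacement preserves homogeneity, and increases by the same amount the weight of one coordinate and the weight of the determinant of the transformation.

We obtain a matrix $L$ for which the $i$-th new coordinate has order at least $i-h$ and some weight $m_i$, where $\sum m_i$ is the weight of $\det L$. Its value at $(b,s)$ is $H^{m_i}$ times its value at $(H^{-1}\cdot b,Hs)$. This gives the estimate.
\end{proof}

\section{A height bound}\label{height}

\begin{proposition}\label{bound}
There are a non-zero $D\in\Z[B]$ and a constant $C$ with the following property. Let $b\in B(\Z)$ satisfy $|b|<H$ and $D(b)\ne0$, and let $P=(x,y)\in X_b(\Z)$. Then $|x|\le\exp(H^C)$. If moreover $(P)-(\infty)\in2J_b(\Q)$, then $|x|\le H^C$.
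\end{proposition}

\begin{proof}
\emph{Step 1: preparation.}
Let $\widetilde Y\to Y$ be the pullback of $[2]$ over the generic point of $B$. Its points at infinity $\infty_1,\dots,\infty_N$ are defined over $k_1=\Q(B)(J[2])$. Choose a $k_1[x]$-basis $\psi_1,\dots,\psi_{3N}$ of the functions regular away from these points, and let $c\ge1$ bound their pole orders. For $i\ne j$, choose a non-zero function $\varphi_{ij}$ that vanishes at $\infty_j$ and has a pole only at $\infty_i$. Scale all these functions to be integral over $\Z[B][x]$.

Choose $D$ so that these properties survive specialization when $D(b)\ne0$, so that $Y_b$ has good reduction outside $D(b)$, and so that Eisenstein's theorem holds for the expansions of the $\psi_i$.

Let $\widetilde P\in\widetilde Y_b$ lie above $P$, and put $K=\Q(J_b[2],\widetilde P)$. Its degree $m$ is bounded, and it is unramified outside $2D(b)$. Hence its discriminant and regulator are at most $H^{O(1)}$.

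Put $\ell=\frac13\log|x|$. We may suppose that $\ell/\log H$ is large. For each embedding $\iota:K\to\C$, the point $\iota\widetilde P$ lies in the disc around $\iota\infty_{j(\iota)}$ for some index $j(\iota)$, at $|z|=e^{-\ell}$. We have $j(\bar\iota)=j(\iota)$. Fix one embedding $\iota_0$.

Suppose a non-zero function $f$ over $K$ is integral over $\Z[x]$, and its conjugates are bounded by $e^\Lambda$ above $|x|=1$, where $\Lambda\ge1$. Then
\begin{equation}\label{zero}
f(\widetilde P)=0\quad\Longrightarrow\quad\ell\ll\Lambda.
\end{equation}
Indeed, $x(P)$ is then a root of the norm of $f$, a non-zero polynomial over $\cO_K$ whose coefficients have house $e^{O(\Lambda)}$.

\emph{Step 2: Runge's case.}
Suppose some $i$ is not of the form $j(\iota)$. The algebraic integer $\varphi_{i,j(\iota_0)}(\widetilde P)$ has house at most $H^{O(1)}$, and its image under $\iota_0$ is at most $H^{O(1)}e^{-\ell}$ in absolute value. Taking its norm if it is non-zero, and using \eqref{zero} otherwise, gives $\ell\ll\log H$.

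If $(P)-(\infty)\in2J_b(\Q)$, we may take $\widetilde P$ rational. The points $\infty_{j(\iota)}$ then lie in one Galois orbit of $J_b[2]$, so we are in the case just treated. This proves the second assertion.

\emph{Step 3: a unit and some functions.}
Assume now that $\iota\mapsto j(\iota)$ is surjective. Since $N>3$, there are bounded integers $E_1,\dots,E_N$, not all zero, such that
\[\sum_jE_j=0,\qquad\sum_\iota E_\iota=0,\qquad E_{\iota_0}=0,\qquad\text{where }E_\iota=E_{j(\iota)}.\]
Put $c'=c+\max|E_j|+1$ and $T=mc'+1$. We will choose a small constant $\vartheta>0$ and a large constant $\tau_0\ge2$, and after them a small constant $\epsilon>0$.

There are $\tau\in[\tau_0,H^{O(1)}]$ and $\xi\in\cO_K^\times$ with
\begin{equation}\label{unit}
\bigl|\log|\iota\xi|+\tau E_\iota\bigr|\le1\ \text{ for all }\iota,\qquad|\iota_0\xi-1|\le\epsilon.
\end{equation}
To see this, consider the elements of norm $\pm1$ in $(K\otimes\R)^\times$ modulo units. This group has volume at most $H^{O(1)}$, and a small neighbourhood of $1$ of fixed size injects into it. Translate that neighbourhood by $(e^{-\nu\tau_0E_\iota})_\iota$ for $\nu=0,1,2,\dots$. Two of the first $H^{O(1)}$ translates meet in the quotient, which gives \eqref{unit}.

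For each integer $0\le k\le\tau$ there is a non-zero $f_k\in\sum_i\cO_K[x]\psi_i$ with pole order at most $c+kE_j$ at every $\infty_j$. Indeed, if we allow degree $a=k\max|E_j|$ in $x$, there are $3N(a+1)$ unknowns and $\sum_j(3a-kE_j)=3Na$ linear conditions. By \eqref{cauchy}, Eisenstein's theorem and Cramer's rule, we can take the coefficients to have house $e^{O(\Lambda)}$, where $\Lambda=\tau^2\log H$.

It suffices to derive a contradiction from $\ell\ge\Lambda^3$. Under this assumption, $\Lambda$ and $\tau\log\ell$ are $o(\ell)$ as $H\to\infty$. By \eqref{zero} and \eqref{cauchy},
\begin{equation}\label{fk}
0<|\iota f_k(\widetilde P)|\le\exp\bigl((c+kE_\iota)\ell+o(\ell)\bigr).
\end{equation}

\emph{Step 4: an auxiliary polynomial.}
Put $M=\lfloor\vartheta\ell\rfloor$, $M'=\lfloor M/(2m(T+c))\rfloor$ and $k(i)=\lfloor i\tau/\ell\rfloor$. In the rest of the proof, implied constants do not depend on $\vartheta,\tau_0,\epsilon$, provided $H$ is large. Consider
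\[F(w)=\sum_{i=0}^Ma_if_{k(i)}w^i=\sum_{j\ge-c}F_j(w)z^j,\qquad a_i\in\Z,\]
where the expansion is at $\infty_{j(\iota_0)}$. We require $(w-1)^{M'}$ to divide $F_j$ for all $j<T$. These are $(T+c)M'\le M/(2m)$ equations over $K$, whose coefficients have house and common denominator $e^{O(M)}$. Siegel's lemma gives a non-zero solution with $|a_i|\le e^{O(M)}$.

Write $F=\sum_kf_kA_k(w)$, where $A_k=\sum_{k(i)=k}a_iw^i$. The non-zero $A_k$ have disjoint supports, and there are $p\le\vartheta\tau+1$ of them. Their Wronskian is a non-zero polynomial over $\Z$ of Mahler measure $e^{O(pM)}$.

By \eqref{fk}, the polynomial $\sum_kf_k(\widetilde P)A_k(w)$ is non-zero. Let $\nu$ be its order of vanishing at $\xi$. The Wronskian vanishes at $\xi$ to order at least $\nu-p+1$. The minimal polynomial of $\xi$ has Mahler measure at least $e^{\tau-1}$, because some $E_\iota$ is negative. Hence
\[\nu\le p+O(pM/\tau)\ll(\vartheta+\tau_0^{-1})M.\]
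For small $\vartheta$ and large $\tau_0$, we get $\nu\le M'/2$.

\emph{Step 5: the contradiction.}
The number
\[\Xi=\sum_ia_i\binom i\nu f_{k(i)}(\widetilde P)\,\xi^i\]
is a non-zero element of $\cO_K$. Since $|k(i)\ell-i\tau|\le\ell$, the estimates \eqref{unit} and \eqref{fk} give
\[|\iota\Xi|\le e^{(c'-1)\ell+O(M)}\quad\text{for every }\iota.\]
At $\iota_0$ we use the expansion in $z$. The terms with $j\ge T$ contribute at most $e^{-T\ell+O(M)}$. For $j<T$, the polynomial $\iota_0F_j$ is bounded by $e^{O(M)}$ on $|w-1|\le1$, and so by $e^{O(M)}(2\epsilon)^{M'}$ on $|w-1|\le2\epsilon$. By Cauchy's inequality, these terms contribute at most $e^{c\ell+O(M)}\epsilon^{M'/2}$.

Take $\vartheta$ so small that the terms $O(M)$ are at most $\ell/2$. Then take $\epsilon$ so small that $\epsilon^{M'/2}\le e^{-(T+c)\ell}$. We obtain $|\iota_0\Xi|\le e^{-(T-1)\ell}=e^{-mc'\ell}$, while $|\iota\Xi|\le e^{c'\ell}$ for the other $m-1$ embeddings. So the norm of $\Xi$ has absolute value less than $1$, which is impossible.
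\end{proof}

\section{Counting points}\label{counting}

\subsection{Cubes and auxiliary polynomials}

Let $A$ be $V$ or $B$, and let $d'=\dim A$. The coordinates of $V$ have weight $1$, so in both cases the weights of the coordinates sum to $d$. Put $R=H^{1/2}$. Given an integer $1\le T\le R-1$, cover the region $|t|<H$ by $O(H^d/T^{d'})$ disjoint cubes of side $2T+1$ with integral centres. The \emph{polydisc} of a cube is the complex polydisc of radius $R$ about its centre.

Let $D$ be a fixed non-zero real polynomial on $A$, of weighted degree $w$. Call a cube \emph{good} for $D$ if $|D|\ge H^{w-1/4}$ on its polydisc. The variation of $D$ on a polydisc is $O(H^{w-1/2})$. So the other cubes lie in the set $|D|\le2H^{w-1/4}$. By the usual volume bound for sublevel sets of a polynomial, they contain $O(H^{d-\delta})$ lattice points in total. We may therefore ignore them.

The next lemma supplies our auxiliary polynomials. Its norms are supremum norms and the associated operator norms.

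\begin{lemma}\label{aux}
Given $d',r,C\ge1$ and $\epsilon>0$, there are $C',\delta_0>0$ with the following property. Let $Q\ge R\ge C'$. Let $\Phi$ be an $r\times r$ matrix of holomorphic functions on $\{t\in\C^{d'}:\|t\|\le R\}$, real at real points, such that
\[\|\Phi\|,\ \|\Phi^{-1}\|\le Q^C,\qquad|\det\Phi(0)|\le Q^{-\epsilon}.\]
Then there is a non-zero $p\in\Z[t]^r$, of degree at most $C'\log Q/\log R$ and with coefficients at most $Q^C$, such that $\|\Phi(t)p(t)\|\le Q^{-\delta_0}$ for $\|t\|\le R^{\delta_0}$.
\end{lemma}

\begin{proof}
Let $E=\lceil C''\log Q/\log R\rceil$, and let $M$ be the number of monomials of degree at most $E$. For $|\nu|\le E$ put
\[\epsilon_\nu=Q^{-\epsilon/2r}\min\bigl(1,\,Q^{-2C}R^{E-|\nu|}\bigr).\]
The minimum is at least $Q^{-2C}$, and it differs from $1$ for a proportion at most $d'(2C+1)/C''$ of the indices. So for large $C''$ we have $\prod_\nu\epsilon_\nu^r>Q^{-\epsilon M}$.

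For $p$ of degree at most $E$, let $\Psi=\sum\Psi_\nu t^\nu$ be the Taylor polynomial of $\Phi p$ of degree $E$. The real linear map $p\mapsto\Psi$ is block triangular, with determinant $\det\Phi(0)^M$. By Minkowski's theorem, there is a non-zero integral $p$ with $\|\Psi_\nu\|\le\epsilon_\nu$ for all $\nu$.

On $\|t\|\le R$ we have $\|\Phi^{-1}\Psi\|\le MQ^{-\epsilon/2r-C}R^E$. The Taylor polynomial of $\Phi^{-1}\Psi$ of degree $E$ is $p$. So if $1\le R_1\le R/2$ and $\|t\|\le R_1$, then
\[\|\Phi^{-1}\Psi-p\|\le MQ^{-\epsilon/2r-C}R_1^E,\qquad\|\Psi\|\le MQ^{-\epsilon/2r}R_1^E.\]
Thus $\|\Phi p\|\le2MQ^{-\epsilon/2r}R_1^E$. Take $R_1=R^{\delta_0}$ with $\delta_0$ small, and note that $M\ll(\log Q)^{d'}$. The bound for the coefficients follows from $\|p\|\le Q^C$ on the unit polydisc.
\end{proof}

In each application below we centre the lemma at the centre of a cube, and we take $T=\lfloor R^{\delta_0}\rfloor-1$. The constants $C$ and $\epsilon$ will not depend on $T$.

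\subsection{Points of polynomial size}

We need a uniform version of Hilbert's irreducibility theorem.

\begin{theorem}[{\cite[Theorem 1.10]{CDHNV}}]\label{HIT}
Let $F\in\Z[t_1,\dots,t_{d'},x]$ be irreducible over $\Q$, of positive degree in $x$ and of height $\|F\|$. For $T\ge2$, the number of integral $t\in[-T,T]^{d'}$ for which $F(t,x)$ is reducible over $\Q$ is
\[\ll(1+\log\|F\|)^{10}\,T^{d'-1/2}(\log T)^{10(d'-1)}.\]
The implied constant depends only on $d'$ and $\deg F$.
\end{theorem}

Let $t\in A(\Z)$, and suppose that $b=\pi(v)$ lies in $\cF_0$. Call $(P,\gamma)\in C_v(\Q)$ \emph{admissible} if $P\in X_b(\Z)$ and if, in the case $A=V$, we also have $\gamma\in G(\Z)$.

\begin{proposition}\label{medium}
Let $A$ be $V$ or $B$. For each $C_1$ there is $\delta>0$ such that only $O(H^{d-\delta})$ of the $t\in A(\Z)$ with $|t|<H$ have an admissible point with $H^{12}\le S(P)\le H^{C_1}$.
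\end{proposition}

\begin{proof}
Fix the sign of $x$ and one of the $O(\log H)$ dyadic ranges $S(P)^{-1}\asymp s$. Let $L$ be as in Lemma \ref{flag}. Fix a cube that is good for the pullback to $A$ of $\Delta\cdot\det L\cdot\disc\chi_b$. All three factors are homogeneous, so $|\det L|\gg H^{\sum m_i-1/4}$ on its polydisc.

Write $\gamma=\gamma_0\gamma_1$, with $\gamma_1$ as in Lemma \ref{flag}. Then $\gamma_0$ is a real solution of $\gamma_0\kappa_b=v$. The solutions of this equation form a finite \'etale cover of $\{\Delta\ne0\}\subset A$. On the polydisc they give $N$ holomorphic branches, whose matrices and inverse matrices are bounded by $H^{O(1)}$. Fix the branch $\gamma_0(t)$. It is real at one real point, hence at all real points.

Put $\Theta=\Ad\gamma_0$ if $A=V$, and $\Theta=N_1\chi_b'(\mathsf a_b)\Ad\gamma_0$ if $A=B$. Then
\[u=\Theta(t)\Ad(\gamma_1)\hs\in\Z^n,\]
by admissibility or by Lemma \ref{integrality}. In both cases $\det\Theta\ll H^{2n(n-1)}$. Define $\Phi$ by
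\[\Phi^{\mathsf T}=\Theta L^{-1}\diag\bigl(H^{m_i}(Hs)^{i-h}\bigr).\]
Lemma \ref{flag} says that $u$ is the image under $\Phi(t)^{\mathsf T}$ of a bounded vector. Both $\Phi$ and $\Phi^{-1}$ are bounded by $H^{O(1)}$. Since $Hs\ll H^{-11}$,
\[\det\Phi\ll H^{1/4+n\beta},\qquad\beta=2(n-1)-11\Bigl(\frac{n+1}2-h\Bigr).\]
Here $\beta=-3/2$ in Case $\mathbf{E_6}$ and $\beta=-195/2$ in Case $\mathbf{E_8}$.

Apply Lemma \ref{aux} with $Q=H$. We obtain a non-zero $p\in\Z[t]^n$, of bounded degree and height $H^{O(1)}$, such that $p(t)\cdot u\ll H^{-\delta_0}$ at all the points under consideration. This number is an integer, so it is zero.

Now $u$ equals $\Ad(\gamma)\hs$ or $N_1\chi_b'(\mathsf a_b)\Ad(\gamma)\hs$. By Lemma \ref{cover}(2), $p\cdot u$ is therefore a non-zero function on the generic curve $C_v$. The coordinate ring of the family is finite and locally free over each of $\Q[A][1/\Delta][x]$ and $\Q[A][1/\Delta][y]$. Take the two norms of $p\cdot u$ and clear denominators. This gives non-zero integral polynomials $F_1(t,x)$ and $F_2(t,y)$, of bounded degree and height $H^{O(1)}$, that vanish at our points.

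After splitting into boundedly many cases, we may replace each $F_i$ by an irreducible factor. These factors again have height $H^{O(1)}$.
\begin{itemize}
\item If one factor depends only on $t$, there are $O(T^{d'-1})$ values of $t$ in the cube.
\item If one has degree at least $2$ in its last variable, then its specialization drops degree or is reducible. Theorem \ref{HIT} leaves $O(T^{d'-1/2}(\log H)^{O(1)})$ values.
\item Otherwise $x$ and $y$ are given, off a hypersurface of bounded degree, by rational functions of $t$ of bounded degree. By Lemma \ref{cover}(3), these functions do not satisfy the equation of $X_b$ identically. This leaves $O(T^{d'-1})$ values.
\end{itemize}
Summing over cubes, branches, signs and ranges proves the proposition.
\end{proof}

\subsection{Large points}

When $\log S(P)/\log H$ is unbounded, so is the degree of the auxiliary polynomial, which might then vanish at every lattice point of the cube. To overcome this, we construct a function that must vanish to high \emph{order} at each point we are counting.

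\begin{proposition}\label{large}
There are $C_1,\delta>0$ such that only $O(H^{d-\delta})$ of the $t\in V(\Z)$ with $|t|<H$ have an admissible point with $S(P)\ge H^{C_1}$.
\end{proposition}

\begin{proof}
The implied constants in this proof do not depend on $C_1$, once $C_1$ is large.

\emph{Step 1: algebraic data.}
Let $k=\Q(V)$, and let $Z$ be the divisor at infinity of the generic curve $C_t$. Put $m=2g$. The completed curve has canonical degree $(2g-2)N$, so $H^1(\cO((m-1)Z))=0$. Hence there is a vector $u=(u_1,\dots,u_N)$ of regular functions on $C_t$ with expansion
\[u=\sum_{j\ge0}\sigma_jz^{j-m},\qquad\sigma_j\in k(Z)^N,\]
in which the coordinates of $\sigma_0$ form a $k$-basis of $k(Z)$. Scale $u$ so that it is integral over $\Z[t,x]$, and so that $\sigma_0,\dots,\sigma_{4m-1}$ are integral over $\Z[t]$. Then $u$ takes values in $\Z^N$ at admissible points.

Let $\cK$ be the Galois closure of $k(Z)(\sqrt{-1})$ over $k$, with group $\Gamma$. Let $K_0$ be the algebraic closure of $\Q$ in $\cK$, and let $\Gamma_0=\Gal(\cK/K_0k)$. By Lemma \ref{cover}(1), $\Gamma_0$ is transitive on the $k$-embeddings of $k(Z)$ in $\cK$. So the $\Gamma_0$-conjugates of $\sigma_0$ span $\cK^N$.

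Let $M_a\subset\cK$ be the $K_0$-span of the monomials of degree at most $a$ in the coordinates of all $\Gamma$-conjugates of $\sigma_0,\dots,\sigma_{4m-1}$. Its dimension grows at most polynomially in $a$. So we can fix $a$ with $\dim M_{a+1}\le\frac43\dim M_a$. Put
\[W=M_a^N,\qquad r=\dim_{K_0}W,\qquad I=\{w\in W:w\cdot\sigma_j=0\text{ for }0\le j<4m\}.\]
The codimension of $I$ is at most $4m\dim M_{a+1}\le16mr/(3N)\le r/2$, since $(m,N)$ is $(6,64)$ or $(8,256)$.

Let $\mathsf c\in\Gamma$ be an involution that fixes $k(Z)$ and moves $\sqrt{-1}$. It acts semilinearly on $W$ and $I$. By Galois descent, $W$ has a $\mathsf c$-fixed basis $w_1,\dots,w_r$, at least half of which lies in $I$. We scale this basis to be integral over $\Z[t]$.

The group $\Gamma$ acts diagonally on $\cK\otimes_{K_0}W$. By Galois descent again, there is $U\in\mathrm{GL}_r(\cK)$ such that the vectors $\sum_iU_{ij}\otimes w_i$ are $\Gamma$-invariant. The entries of $U$ are fixed by $\mathsf c$. We make these choices once for each possible $\mathsf c$.

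Choose a non-zero $D\in\Z[t]$ such that $\cK/k$ is unramified where $D\ne0$, and such that all the data above, including $U^{-1}$, are regular there. We also require that Eisenstein's theorem hold for the entries of $U$ with this $D$. Finally, we require that $D$ vanish wherever $\Delta$ or the polynomial of Proposition \ref{bound} vanishes at $\pi(t)$.

\emph{Step 2: localization.}
By Proposition \ref{bound}, the points to be counted fall into $O(\log H)$ ranges
\[Q^{-2}<|z|\le Q^{-1},\qquad Q\ge H^{C_1}.\]
Fix such a range and a cube good for $D$. Over its polydisc, $Z$ splits into $N$ branches. Fix one of them, and consider only the points that lie near it. It suffices to show that these account for $O(T^{d-1})$ values of $t$.

Our points are real, so we may assume that the branch is real. It embeds $k(Z)$ in the meromorphic functions on the polydisc. Extend this embedding to $\cK$. Complex conjugation then induces an involution $\mathsf c$ as above. We use the corresponding $w_i$ and $U$, so that $U$ is real at real points.

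Put $\beta_i=Q^{-3m}$ if $w_i\in I$, and $\beta_i=Q^{2m}$ otherwise. Then $\prod_i\beta_i\le Q^{-mr/2}$. For each $t$ being counted, choose one of its points, and let $u_t\in\Z^N$ be the value of $u$ there. By \eqref{cauchy},
\begin{equation}\label{box}
|w_i(t)\cdot u_t|\le H^{O(1)}\beta_i.
\end{equation}

For large $C_1$, Lemma \ref{aux} applies to $\Phi=\diag(\beta_i)U$. It gives a non-zero $p\in\Z[t]^r$ of degree $O(\log Q/\log H)$. The vector $q=Up\in\cK^r$ satisfies $|\beta_iq_i|\le Q^{-\delta_0}$ within distance $1$ of each lattice point of the cube.

\emph{Step 3: vanishing to high order.}
The tensor $\sum_iq_i\otimes w_i$ is $\Gamma$-invariant. Differentiation of the first factor commutes with $\Gamma$, and so does the multiplication map $\cK\otimes_{K_0}W\to\cK^N$. Therefore
\[G_\nu=\sum_i\frac{\partial^\nu q_i}{\nu!}\,w_i\]
lies in $k^N$ for every multi-index $\nu$. By Eisenstein's theorem and the Leibniz rule, $D^{|\nu|+1}G_\nu$ is integral over $\Z[t]$. Hence it belongs to $\Z[t]^N$.

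By \eqref{box} and Cauchy's inequality, the integer $D(t)^{|\nu|+1}G_\nu(t)\cdot u_t$ has absolute value at most $H^{O(|\nu|+1)}Q^{-\delta_0}$. So it is zero for $|\nu|\le\mu$, where $\mu\gg\log Q/\log H$. In other words, the holomorphic function
\begin{equation}\label{germ}
t'\longmapsto\sum_i\bigl(w_i(t)\cdot u_t\bigr)\,q_i(t')
\end{equation}
vanishes to order greater than $\mu$ at $t'=t$.

Let $\phi_1,\dots,\phi_{r'}$ be a maximal $K_0$-linearly independent subfamily of the $q_i$. Write $\sum q_i\otimes w_i=\sum\phi_j\otimes w_j'$, and let $W'$ be the span of the $w_j'$. This is the smallest subspace of $W$ for which the tensor lies in $\cK\otimes W'$. So $W'$ is non-zero and $\Gamma$-stable.

Since $\cK$ is regular over $K_0$, the functions $\phi_j$ are linearly independent over $\C$. They therefore have a non-zero generalized Wronskian, involving derivatives of order less than $r$. Suppose that some $w_j'(t)\cdot u_t$ is non-zero. Then \eqref{germ} is a non-trivial combination of the $\phi_j$, so the Wronskian vanishes at $t$ to order at least $\mu-r$. This is at least $\mu/2$ for large $C_1$.

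The Wronskian is a form of bounded degree in $p$ and its derivatives, with coefficients in a fixed finite subset of $\cK$. So its norm to $k$, multiplied by a fixed power of $D$, is a non-zero polynomial of degree $O(\log Q/\log H)=O(\mu)$. By Schwartz--Zippel, this polynomial vanishes to order at least $\mu/2$ at only $O(T^{d-1})$ lattice points of the cube. Discard those points. All the remaining $t$ satisfy
\begin{equation}\label{relation}
w(t)\cdot u_t=0\quad\text{for every }w\in W'\otimes_{K_0}\C.
\end{equation}

\emph{Step 4: the remaining points.}
Fix $\Gamma_0$-invariant norms on the finite-dimensional spaces $W\otimes_{K_0}\C$ and $M_{a+1}\otimes_{K_0}\C$. The linear map $w\mapsto((\gamma w)\cdot\sigma_0)_{\gamma\in\Gamma_0}$ is injective, because the conjugates of $\sigma_0$ span $\cK^N$. As $W'$ is $\Gamma_0$-stable, there is a unit vector $w\in W'\otimes_{K_0}\C$ with $\|w\cdot\sigma_0\|\gg1$. The implied constant is independent of $W'$.

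Consider the polynomial
\[F=\prod_{\gamma\in\Gamma_0}\gamma(w\cdot\sigma_0)\in\C[t].\]
Its degree is at most a constant $E$. The norm of a non-zero element of the domain $\cK\otimes_{K_0}\C$ is non-zero. So by compactness, some coefficient of $F$ is $\gg1$ in absolute value. On the other hand, \eqref{relation} and \eqref{cauchy} give $|w(t)\cdot\sigma_0(t)|\le H^{O(1)}|z|$. Thus $|F(t)|\le H^{O(1)}/Q$ at every remaining $t$.

Suppose that more than $E(2T+1)^{d-1}$ values of $t$ remain. By Schwartz--Zippel, evaluation at these points is injective on polynomials of degree at most $E$. Its matrix is integral, with entries at most $H^{O(1)}$. By Cramer's rule, every coefficient of $F$ is then at most $H^{O(1)}/Q$. This is impossible for large $C_1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Case $\mathbf{E_7}$ follows from Theorem \ref{mainE7}. In the other cases, take $C_1$ from Proposition \ref{large}. Let $\delta_1$ be a saving valid both there and in Proposition \ref{medium} for $A=V$. Choose $0<\eta\le1/12$ with $(1+\eta)(d-\delta_1)<d$, and put $H'=H^{1+\eta}$.

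Discard the $b$ counted in Corollary \ref{smallcor}, the exceptions in Lemma \ref{reduction}, and the $O(H^{d-1})$ zeros of the polynomial of Proposition \ref{bound}. Let $b$ be one of the remaining vectors with $|b|<H$, and let $P\in X_b(\Z)$. Then $S(P)>H^{13}\ge(H')^{12}$.

Suppose that $P$ is $G(\Q)$-conjugate to $\kappa_b$. By (c), we have $(P)-(\infty)\in2J_b(\Q)$, so $S(P)\le H^{O(1)}$ by Proposition \ref{bound}. Proposition \ref{medium} with $A=B$ shows that there are $O(H^{d-\delta})$ such $b$.

Otherwise there is $\gamma\in G(\Z)$ such that $v=\gamma P$ satisfies $|v|<H'$. Then $(P,\gamma)$ is an admissible point of $C_v$. Propositions \ref{medium} and \ref{large}, applied with $H'$ in place of $H$, leave $O((H')^{d-\delta_1})$ possibilities for $v$. Since $b=\pi(v)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The denominator is $\gg H^d$, so the limit follows from Theorem \ref{main}. Every curve has real points. The curves with $\Z_p$-points for all $p$ include a congruence family, by Theorem \ref{old}, and so they have positive lower density.
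\end{proof}

\end{document}
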